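\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sU}{\mathcal U}
\newcommand{\M}{\overline M}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\title{Compactifications of homology cells, conics and the Gamma conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita conjectured that projective space is the only K\"ahler compactification of a homology cell by a smooth hypersurface. We prove this in every dimension for manifolds with semisimple small quantum cohomology, and we show that the full conjecture follows from the weak form of Gamma conjecture~I. The main step is a vanishing theorem for twisted forms, governed by a count of lines and conics.
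\end{abstract}

\maketitle

\section{Introduction}

Problem 27 of Hirzebruch's list \cite{Hi54} concerns the compactifications of $\C^n$ with $b_2=1$. Fujita \cite{Fu80} expected that, for a K\"ahler compactification $X$ with smooth boundary $Y$, topology alone decides the matter. His conjectures $(A_n)$ and $(B_n)$ say that $(X,Y)\simeq(\PP_n,\PP_{n-1})$ whenever $X\setminus Y$ is contractible, or merely a homology cell.

Peternell \cite{Pe24} proved this for even $n$, and Li and Peternell \cite{LP25} for $n\not\equiv3$ mod $4$. Their method, based on Chern numbers, leaves one possibility: $n=2m-1$ and $X$ is Fano of index $m$. We study this case by means of rational curves.

Let $X$ be a Fano manifold of dimension $n=2m-1$ with ${\rm Pic}(X)=\Z L$ and $-K_X=mL$. Put $x=c_1(L)$, $d=x^n$, and consider the genus $0$ Gromov--Witten invariants
$$\ell=\langle \pt,x^{m-1}\rangle_1,\qquad N=\langle\pt,\pt\rangle_2 .$$
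Thus $\ell$ is the degree of the cone of lines through a general point, and $N$ is the number of conics through two general points.

We recall the terminology of \cite{GGI16,GH24}. A Fano manifold of index $m$ has \emph{Property $\sO$} if the spectral radius of quantum multiplication by $c_1$ is a simple eigenvalue, and the other eigenvalues of that modulus differ from it by $m$-th roots of unity. \emph{Gamma conjecture I} then asserts that
\begin{equation}\label{gamma}
\lim_{t\to+\infty}[J_X(c_1\log t,1)]=[\widehat\Gamma_X]\quad\text{in }\PP(H^*(X,\C)).
\end{equation}
Here $J_X$ is Givental's $J$-function, and $\widehat\Gamma_X=\prod\Gamma(1+\delta_i)$ with $\delta_i$ the Chern roots. In Picard number two there are counterexamples \cite{GH24}. The \emph{weak form} of the modified conjecture in \cite{GH24} asserts (\ref{gamma}) only under \emph{Property $\sO_A$}. This means that the inverse radius of convergence of the regularized quantum period is a simple eigenvalue, and all other eigenvalues have smaller real part.

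\begin{theorem}\label{thmA}
Let $X$ be a compact K\"ahler manifold of dimension $n$ and $Y\subset X$ a smooth connected hypersurface. Assume that $H_p(Y,\Z)\to H_p(X,\Z)$ is bijective for $0\le p\le 2n-2$, and that $(X,Y)\not\simeq(\PP_n,\PP_{n-1})$, so that $n=2m-1$ and $X$ is Fano of index $m$.
\begin{enumerate}
\item We have $2N=\ell^2$. The small quantum cohomology of $X$ at $q=1$ is $\C[x]/(x^{2m}-ax^m)$ with $a>0$, and $X$ has Properties $\sO$ and $\sO_A$.
\item Formula $(\ref{gamma})$ is false for $X$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\begin{enumerate}
\item In every dimension, $(A_n)$ and $(B_n)$ hold for those $X$ whose small quantum cohomology is semisimple or contains $c_1(X)$ as a unit.
\item The weak form of Gamma conjecture I, for Picard number one, implies $(A_n)$ and $(B_n)$ for all $n$.
\end{enumerate}
\end{corollary}

This falls short of an unconditional proof of Fujita's conjectures, since we do not prove (\ref{gamma}). It is needed only when the quantum differential equation is hypergeometric.

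The geometric input is the following theorem.

\begin{theorem}\label{thmB}
Let $X$ be a Fano manifold of dimension $n=2m-1\ge3$ and index $m$, with the rational cohomology ring of $\PP_n$. Assume $2dN\ne\ell^2$.
\begin{enumerate}
\item $H^{m-1-k}(X,\Omega^p_X\otimes L^k)=0$ for $1\le k\le m-1$ and $p\in\{m-1+k,\,m+k\}$.
\item $H^n(X\setminus Y,\C)\neq0$ for every smooth $Y\in|L|$.
\end{enumerate}
\end{theorem}

For $X\setminus Y\simeq\C^n$, the conclusion of Fujita's conjectures was proved in all dimensions by Chi Li and Zhou \cite{LZ24}, using symplectic homology. Conjecture $(B_n)$ holds for $n\le 7$ by Fujita \cite{Fu80} and Libgober--Wood \cite{LW90}; see \cite[\S1, \S4]{LP25}. The equality $2dN=\ell^2$ is Beauville's formula for complete intersections \cite{Be95}; see also \cite{BH08}. The case $k=m-1$ of Theorem \ref{thmB}(1) is Wahl's theorem \cite{Wa83}. The idea that rational curves should act on sheaf cohomology beyond the Hodge groups comes from the half-twisted sigma model \cite{Wi07,FLN11}, but no result from there is used.

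\section{Proof of Theorem \ref{thmB}}

We write $\mathcal F(k)=\mathcal F\otimes L^k$ and $s=m-1$. Lines and conics are genus $0$ stable maps of degree $1$ and $2$. We refer to \cite{Be97} for virtual classes and to \cite{Fu84} for refined Gysin maps. Cycles have rational coefficients, and powers of $2\pi i$ are suppressed.

We first collect two elementary facts. Let $A$ be a line bundle on a manifold $V$. Let $\mathcal P^{p}_k$ be the sheaf of $p$-forms on $A^{-1}\setminus 0$ which are homogeneous of weight $k$ along the fibres. Contraction with the Euler field gives
\begin{equation}\label{euler}
0\to\Omega^{p+1}_V\otimes A^k\to\mathcal P^{p+1}_k\to\Omega^p_V\otimes A^k\to0 .
\end{equation}

\begin{lemma}\label{zero}
If $k\ne0$, then $c_1(A)$ annihilates $H^*(V,\Omega_V^*\otimes A^k)$.
\end{lemma}

\begin{proof}
The connecting map of (\ref{euler}) is multiplication by $\pm c_1(A)$. By Cartan's formula, $\partial/k$ splits (\ref{euler}) as a sequence of sheaves of vector spaces.
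\end{proof}

\begin{lemma}\label{order}
Let $u:M\to M'$ be a morphism of manifolds, and $T\subset M$ an effective divisor with normal crossing support. Assume that the restriction of $u$ to the scheme $T$ factors through a manifold $Z$ of dimension $e$. Then, for $i\geq 0$, $u^*$ maps $\Omega^{e+i}_{M'}$ into $\Omega^{e+i}_M(\log T)(-iT)$. Along a component of $T$ which dominates no component of $Z$, the vanishing order is strictly larger.
\end{lemma}

\begin{proof}
Let $t$ be a local equation of $T$, and extend $T\to Z$ locally to $M$. Every function from $M'$ becomes $h+ty$, with $h$ pulled back from $Z$. Now $d(ty)\in t\,\Omega^1_M(\log T)$, and at most $e$ factors $dh$ can occur in a non-zero product. A product of $e$ such factors restricts to zero on a non-dominant component $E$, so it lies in $\Omega^e_M(\log E)(-E)$.
\end{proof}

If $k=m-1$, the groups in Theorem \ref{thmB}(1) are $H^0(T_X(-1))$ and $H^0(L^{-1})$. The first vanishes by \cite{Wa83}, because $X\not\simeq\PP_n$. So we fix
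$$1\le k\le m-2,\qquad j=s-k,\qquad p\in\{s+k,s+k+1\},$$
and classes
$$\gamma\in H^j(X,\Omega^p(k)),\qquad\alpha\in H^{n-j}(X,\Omega^{n-p}(-k)).$$
By Serre duality it suffices to prove
\begin{equation}\label{main}
\Big(2N-\frac{\ell^2}{d}\Big)\int_X\gamma\alpha=0.
\end{equation}
Put $\sE=\Omega^k_X(k)$ if $p=s+k$, and $\sE=0$ if $p=s+k+1$.

\subsection*{A functional on families of lines}

Let $\sU=\M_{0,1}(X,1)$. Let $z:Z\to X$ be a morphism from a projective manifold of pure dimension $s+r$, where $r\ge0$. We set
$$\sU_Z=Z\times_X\sU,\qquad[\sU_Z]=z^![\sU]^{\vir}\in A_{r+n-2}(\sU_Z).$$
On $Z\times X$ consider the complex, in degrees $0$ and $1$,
$$\sG_Z=\big[\,\Omega^{r+p}_{Z\times X}\otimes {\rm pr}_X^*L^k\xrightarrow{\ \rho\ }K_Z\otimes z^*\sE\,\big].$$
The second term lives on the graph of $z$, whose conormal bundle is $z^*\Omega^1_X$. For $p=s+k$, the map $\rho$ takes the component with exactly $k$ conormal factors.

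Put $\mathbb H(Z)=\mathbb H^{r+j}(\sG_Z)$. We call $\theta\in\mathbb H(Z)$ a \emph{lift} of $\beta\in H^r(Z,\Omega^r_Z)$ if its image in the cohomology of the first term is $\beta\boxtimes\gamma$. Two lifts differ by a class coming from $H^{r+j-1}(Z,K_Z\otimes z^*\sE)$.

Let $V$ be a projective manifold mapping to $\sU_Z$. It carries a $\PP_1$-bundle $\pi:\sC\to V$, a section $\sigma$ and a map $e:\sC\to X$, and
$$e^*L=\sO(\sigma)\otimes\pi^*A$$
for a line bundle $A$ on $V$. The map $\sC\to Z\times X$ sends $\sigma$ into the graph. By Lemma \ref{order}, the first term of $\sG_Z$ pulls back into $\Omega^{r+p}_\sC(\log\sigma)\otimes\pi^*A^k$. By the proof of that lemma, the restriction of this map to $\sigma$ factors through $\rho$. Hence every $\theta\in\mathbb H(Z)$ defines
$$\theta_V\in H^{r+j}\big(\sC,\Omega^{r+p}_\sC(\log\sigma)(-\sigma)\otimes\pi^*A^k\big).$$
Likewise $e^*\alpha$ defines $\alpha_V\in H^{n-j}(\sC,\Omega_\sC^{n-p}\otimes\pi^*A^{-k})$. Both classes restrict to zero on $\sigma$. If $\dim V=r+n-2$, we put
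$$I(\theta,V)=\int_V\pi_*\theta_V\cdot\pi_*\alpha_V .$$
The integrand is defined for $V$ of any dimension and commutes with pull-back in $V$. So $I(\theta,\cdot)$ is a linear form on $A_{r+n-2}(\sU_Z)$. We abbreviate $I(\theta)=I(\theta,[\sU_Z])$.

Let $\psi=-\sigma^*[\sigma]$ and $h=[\sigma]+\pi^*\psi$, so that $\sigma^*h=0$ and $\pi_*h^2=\psi$. By the projective bundle formula, a class $b$ with coefficients in a power of $\pi^*A$ and with $\sigma^*b=0$ equals $h\cdot\pi^*\pi_*b$. For two such classes we get
\begin{equation}\label{psi}
\pi_*(hb)=\psi\,\pi_*b,\qquad\pi_*(bb')=\psi\,\pi_*b\,\pi_*b'.
\end{equation}

\begin{proposition}\label{onX}
For $Z=X$, the class $x^m$ has a lift $\theta_X$ with $I(\theta_X)=-\ell\int_X\gamma\alpha$.
\end{proposition}

\begin{proof}
The bundle $L\boxtimes L^{-1}$ is trivialized on the diagonal $\Delta$. So its Chern class $u$ lifts to $H^1(\mathcal N)$, where $\mathcal N=\ker(\Omega^1_{X\times X}\to\Omega^1_\Delta)$. Since $m>k$, forms with $m$ factors from $\mathcal N$ are killed by $\rho$. Thus $\theta_X=u^m\cdot{\rm pr}_2^*\gamma$ lies in $\mathbb H(X)$. It is a lift of $x^m$, because $x\gamma=0$ by Lemma \ref{zero}.

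On $\sC$ we have $u=-h$, and $\mathcal N$ pulls back into $\Omega^1(\log\sigma)(-\sigma)$. Since $m-1>k$, the product $u^{m-1}e^*\gamma$ already defines a class $b$ with coefficients in $\pi^*A^k$ and $\sigma^*b=0$. We have $(\theta_X)_V=-hb$, so (\ref{psi}) gives
$$I(\theta_X,V)=-\int_\sC b\,\alpha_V=-\int_\sC u^{m-1}e^*(\gamma\alpha).$$
On the virtual class this is $-\langle x^{m-1},\pt\rangle_1\int_X\gamma\alpha$.
\end{proof}

Fix a general point $o\in X$. A subscript $o$ on a moduli space means that the first marked point $p_o$ maps to $o$. All irreducible lines and conics through $o$ are free, and $o$ lies outside the closed subset swept out by the non-free lines. Therefore $F=\M_{0,1}(X,1)_o$ is smooth of dimension $m-2$, and
$$S=\M_{0,2}(X,1)_o$$
is a $\PP_1$-bundle over $F$, of dimension $s$. Let $g:S\to X$ be the second evaluation. Then $\int_Sg^*x^s=\ell$.

\begin{proposition}\label{onS}
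If $\theta\in\mathbb H(S)$ is a lift of $1$, then $I(\theta)=\frac{\ell}{d}\,I(\theta_X)$.
\end{proposition}

\begin{proof}
We use two rules.

(a) Let $f:Z'\to Z$ be surjective of relative dimension $i$, and let $c$ be a polynomial of degree $i$ in Chern classes on $Z'$. Then $c\cdot f^*$ maps $\mathbb H(Z)$ to $\mathbb H(Z')$, and $(c\cdot f^*\vartheta)_V=c\cdot\vartheta_V$. By the projection formula,
$$I(c\cdot f^*\vartheta)=(f_*c)\,I(\vartheta).$$

(b) Let $\iota:E\to Z$ be a smooth divisor of dimension at least $s$. The residue sequence
$$0\to\sG_Z\to\sG_Z(\log E)\to\sG_E\to0$$
defines $\iota_*:\mathbb H(E)\to\mathbb H(Z)$, taking lifts of $\beta$ to lifts of $\iota_*\beta$. We claim that $I(\iota_*\vartheta,V)=I(\vartheta,\iota^![V])$, so that $I(\iota_*\vartheta)=I(\vartheta)$.

If $V$ does not map into $E$, we may assume that $E$ pulls back to a divisor $\sum a_iV_i$ with simple normal crossing support. Pulling back the residue sequence shows that $(\iota_*\vartheta)_V$ is the sum of the Gysin images of the classes $a_i\vartheta_{V_i}$.

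If $V$ maps into $E$, then $K_Z$ and $\Omega^1_E\wedge K_E$ pull back to zero. So $(\iota_*\vartheta)_V$ and $c_1(\sO(E))\,\vartheta_V$ are computed from the first terms of the complexes alone. They agree by the self-intersection formula. This proves the claim.

Now regard $X\times S$ as a manifold over $X$ by the first projection. It contains the graph $\Gamma\simeq S$ of $g$. The K\"unneth decomposition of the diagonal of $X$ gives
$$[\Gamma]=(x^m\boxtimes1)\cdot c,\qquad c=\frac1d\sum_{i=0}^sx^i\boxtimes g^*x^{s-i}.$$
Let $f:Z\to X\times S$ be the blow-up of $\Gamma$, let $f_E:E\to S$ be the exceptional divisor and $Q$ its universal quotient bundle. Put
$$\theta_1=\iota_*\big(c_{n-1}(Q)\cdot f_E^*\theta\big),\qquad\theta_2=f^*(c\cdot{\rm pr}_X^*\theta_X).$$
By the key formula \cite[6.7]{Fu84}, both are lifts of $f^*[\Gamma]$. By (a) and (b),
$$I(\theta_1)=I(\theta),\qquad I(\theta_2)=\frac\ell d\,I(\theta_X).$$
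The difference $\theta_1-\theta_2$ comes from
$$H^{n+j-1}(Z,K_Z\otimes\sE)=\bigoplus_{i\ge0}H^{m+j-1+i}(X,K_X\otimes\sE)\otimes H^{s-i}(S,K_S).$$
The class $[\sU_{X\times S}]$ is a combination of products $V\times S$, so the summands with $i>0$ contribute nothing to $I$. For $i=0$ and $\sE\neq 0$, the first factor is $H^{n-k-1}(X,\Omega^k(k-m))$. This vanishes by Akizuki--Nakano.
\end{proof}

\subsection*{A residue formula on the space of conics}

\begin{proposition}\label{conics}
There is a lift $\theta\in\mathbb H(S)$ of $1$ with $I(\theta)=-2N\int_X\gamma\alpha$.
\end{proposition}

\begin{proof}
\emph{Step 1: obstructed conics.} Let $H=\M_{0,1}(X,2)_o$. Call a point of $H$ \emph{bad} if the curve is $l_1\cup l_2$, with $p_o\in l_1$ and $l_2$ non-free. Outside the bad locus, $H$ is smooth of dimension $n-1$ with normal crossing boundary. Hence
$$[H]^{\vir}=[H_0]+\xi,$$
where $H_0$ is the closure of this open set and $\xi$ is supported on the bad locus. The node of a bad conic stays in a nowhere dense closed subset of $S$, and bad conics do not cover $X$.

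The boundary of $H$ is the image of the gluing map $\delta:\sU_S\to H$. The splitting axiom reads $\delta^![H]^{\vir}=[\sU_S]$. On $S$, the cotangent class at the second point is $-g^*x$. So the virtual normal bundle of $\delta$ has class
$$g^*x-\psi=c_1(A)-2\psi .$$
Let $V$, of dimension $n-1$, map to the bad locus of $\sU_S$, and let $\theta$ be any lift of $1$. The class $c_1(A)$ kills $\pi_*\alpha_V$ by Lemma \ref{zero}. By (\ref{psi}),
$$\int_V\psi\,\pi_*\theta_V\,\pi_*\alpha_V=\int_\sC e^*(\gamma\alpha)=0,$$
since $e$ is not dominant. Therefore $I(\theta,\delta^!\xi)=0$.

Write $\delta^![H_0]=\sum a_i[V_i]$, with smooth models $V_i$. The $V_i$ not mapping into the bad locus have $a_i=1$; we call them \emph{free}. We have shown
\begin{equation}\label{sum}
I(\theta)=\sum a_i\,I(\theta,V_i).
\end{equation}

\emph{Step 2: the functional in terms of forms.} Represent $\gamma$ and $\alpha$ by smooth $\bar\partial$-closed forms. A lift of $1$ is then given by a $(0,j-1)$-form $\tau$ with values in $K_S\otimes g^*\sE$ such that $\bar\partial\tau=\rho(\gamma)$. We normalize residues so that they commute with $\bar\partial$, and write Stokes' formula for forms with logarithmic poles as $\int\bar\partial\varphi=\oint\Res\varphi$.

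Let $V=V_i$. On $\sC\times_V\sC$, with points $(p_\gamma,p_\alpha)$, put
$$\Theta=\gamma(p_\gamma)\wedge\alpha(p_\alpha).$$
Here the two fibres of $L$ are identified by the section of $L$ on the line which vanishes at $\sigma$. The form $\Theta$ has at most a logarithmic pole along $\{p_\gamma=\sigma\}\simeq\sC$.

Its residue is $R(\rho(\gamma))$, for an $\sO_S$-linear operator $R$ commuting with $\bar\partial$. Explicitly, let $t$ be an equation of $\sigma$ such that the identification of the fibres of $L$ is $t^{-1}$ in local frames. Let $tv$ be the first order displacement of $e(p_\gamma)$, in coordinates $y_i$ on $X$. Then
\begin{equation}\label{R}
R(\omega\otimes dy_1\cdots dy_k)=\Res_{t=0}\ t^{-k}\,\omega\wedge d(tv_1)\wedge\dots\wedge d(tv_k)\wedge\alpha(p_\alpha).
\end{equation}
The class $\theta_V$ is obtained by removing the pole with the help of $\tau$. So
\begin{equation}\label{dolb}
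I(\theta,V)=\int_{\sC\times_V\sC}\Theta-\oint_\sC R(\tau).
\end{equation}
If $V$ is not free, then $R=0$, since $\omega$ pulls back to zero.

\emph{Step 3: a form with logarithmic poles.} Consider $\M_{0,3}(X,2)_o$ with marked points $p_o,p_\gamma,p_\alpha$ and evaluations $e_\gamma,e_\alpha$. Let $B$ be a resolution of the part lying over $H_0$, with normal crossing boundary, which is an isomorphism outside the bad locus. It is a compact orbifold of dimension $n+1$.

For $i\in\{o,\gamma,\alpha\}$ and $b\in\{1,2\}$, let $D^i_b$ be the Cartier divisor where a node separates $p_i$ from the other two points, the side of $p_i$ having degree $b$. Put $D^i=D^i_1+2D^i_2$.

Let $W=L^{-1}\setminus0$ and fix $\hat o\in W$ over $o$. On an irreducible conic take the coordinate $w$ with $p_\alpha=0$, $p_\gamma=1$, $p_o=\infty$. The conic lifts uniquely to a map $f:\mathbb A^1\to W$ with $f(w)\sim w^2\hat o$ at infinity. Then $f_\gamma=f(1)$ and $f_\alpha=f(0)$ are rational sections of $e_\gamma^*L^{-1}$ and $e_\alpha^*L^{-1}$, and
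$${\rm div}\,f_\gamma=D^\gamma-D^o,\qquad{\rm div}\,f_\alpha=D^\alpha-D^o .$$
These equalities are pulled back from the smooth stack of marked curves with a degree on each component. There they say that a bubble of degree $b$ absorbs a zero of $f$ of order $b$.

Regard $\gamma$ and $\alpha$ as forms of weight $k$ and $-k$ on $W$. Up to a sign fixed below, put
$$\Psi=\tfrac1k\,f_\gamma^*(\partial\gamma)\wedge f_\alpha^*\alpha .$$
This is a $\bar\partial$-closed form of type $(n+1,n)$. In local frames of $L$,
$$\Psi=\pm(f_\gamma/f_\alpha)^k\big(d\log f_\gamma\wedge e_\gamma^*\gamma+\tfrac1k\,e_\gamma^*\partial\gamma\big)\wedge e_\alpha^*\alpha .$$
We determine its poles along a prime divisor $E\subset B$. Orders are measured as for logarithmic forms.

(i) Suppose $E\not\subset D^\alpha$. Then $\Psi$ has at most a logarithmic pole. With the right choice of sign, the residue is ${\rm ord}_E(D^o)\cdot(f_\gamma/f_\alpha)^k\,e_\gamma^*\gamma\wedge e_\alpha^*\alpha$. The last form is $e_\gamma^*(\gamma\wedge\alpha)$ on $D^o_2$, and it is $\Theta$ on $D^o_1$.

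(ii) Suppose $E\subset D^\alpha_2$. On $D^\alpha_2$ the map $e_\gamma$ is constant, and $p>2k$. So there is no pole if $E\not\subset D^\alpha_1$, by Lemma \ref{order}.

If $E\subset D^\alpha_1$ as well, then $E$ lies over the bad locus. Near $p_o$ the universal curve over $H$ is a product of $H$ with a disc. Let $\zeta$ be the coordinate on the disc, and $t$ the equation of the boundary of $H$. Coordinates of $X$ centred at $o$ pull back to functions $\zeta y$, where $y$ comes from $S$ modulo $t$. Their differentials are $\zeta(y\,d\log\zeta+dy)$. As in Lemma \ref{order}, forms of degree at least $p$ become divisible by $\zeta^pt^k$. On $B$ we have ${\rm div}\,\zeta\ge D^\alpha_2$ and ${\rm div}\,t\ge D^\alpha_1$. So again there is no pole.

(iii) Suppose $E\subset D^\alpha_1$ and $E\not\subset D^\alpha_2$. On $D^\alpha_1$ the map $e_\gamma$ factors through $S$. By Lemma \ref{order} the pole is at most logarithmic, and there is none if $p=s+k+1$ or $E\subset D^\gamma$.

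There is also none if $E$ lies over the bad locus. Indeed, if $E\subset D^o$, then $p_\gamma$ is at the node, so $E$ dominates no component of $S$. If $E\not\subset D^o\cup D^\gamma$, then $f_\gamma$ is a morphism to $W$ at the generic point of $E$. On $D^\alpha_1$ it factors through $\M_{0,3}(X,1)_o$, which has dimension $s+1$ and has no component dominated by $E$. Now apply Lemma \ref{order} to the $(p+1)$-form $\partial\gamma$ on $W$.

Thus, apart from (i), the only poles occur for $p=s+k$, along one divisor $G_i$ for each free $V_i$. On $G_i$ the curve is $l_1\cup l_2$, with $p_\gamma\in l_1$ and $p_\alpha\in l_2$. The divisor $D^o_2$ is the universal conic over $H_0$, which has degree $N$ over $X$. So the residue theorem yields
\begin{equation}\label{res}
2N\int_X\gamma\alpha+\sum_ia_i\int_{\sC\times_{V_i}\sC}\Theta+\sum_{V_i\text{ free}}\int_{G_i}\Res\Psi=0 .
\end{equation}
For $p=s+k+1$ this completes the proof, by (\ref{sum}) and (\ref{dolb}).

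\emph{Step 4: the residue along $G_i$ for $p=s+k$.} Write points of $S\times_FS$ as $(l,\nu,p_\gamma)$, where $\nu$ is the node, and let $\Delta$ be the diagonal. We construct a form $\mu$ on $S\times_FS$.

Suppose first that $\nu,p_\gamma,p_o$ are distinct, and let $w$ be the coordinate on $l$ taking the values $0,1,\infty$ at these points. As $l$ is free, every $v\in T_{X,\nu}$ is the residue at $\nu$ of a section
$$\tilde v=v/w+\dots\in H^0\big(l,T_X|_l(\nu-p_o)\big).$$
Its value at $p_\gamma$ is unique modulo $dg(T_S)$. So
$$\gamma'(v_1,\dots,v_k)=\gamma\big(dg(\cdot),\dots,dg(\cdot),\tilde v_1(p_\gamma),\dots,\tilde v_k(p_\gamma)\big)$$
is well defined, with values in $K_S\otimes L^k$ at $p_\gamma$. Identify the fibres of $L$ at $p_\gamma$ and $\nu$ by the section of $L|_l$ vanishing at $p_o$. Then
$$\mu=\pm\,d\log f_\gamma\wedge\gamma'$$
is a $(0,j)$-form with values in $K_{S\times_FS}\otimes\sE_\nu$. It arises from $\gamma$ by a holomorphic bundle map, so it is $\bar\partial$-closed.

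Let $t$ be the smoothing parameter of the node along $G_i$. The ratio $f_\gamma/f_\alpha$ has a simple pole at $t=0$. To first order, $l_1$ is displaced by $t\tilde v$, where $v$ is the tangent vector of $l_2$ at the node. Comparing with (\ref{R}), we find for the appropriate sign
$$\Res_{G_i}\Psi=R(\mu).$$
Here $R$ is given by the same formula, with $\omega$ now a top form on $S\times_FS$.

We claim that $\mu$ takes values in $K_{S\times_FS}(\Delta)\otimes\sE_\nu$ everywhere. It suffices to check this in codimension one, hence for general $l$. Then
$$T_X|_l=\sO(2)\oplus\sO(1)^{m-2}\oplus\sO^m .$$
The map $dg$ takes $T_S|_l$ to the positive part, and its determinant vanishes to order $m-2$ at $p_o$. In the trivial quotient $\sO^m$ we have $\tilde v(p_\gamma)=v$.

Let $u$ be an affine coordinate on $l\setminus\{p_o\}$, and use as frame of $L$ the section vanishing at $p_o$. Then $f_\gamma=1/(u_\gamma-u_\nu)$, and
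$$\mu=\pm\frac{\eta(u_\gamma)\,du_\gamma\wedge du_\nu}{u_\gamma-u_\nu}\wedge{\rm vol}_F,\qquad\eta(u)=O(|u|^{k-m})\ \text{ as }u\to\infty .$$
This is regular at $u_\gamma=\infty$, since $k<m$. It is regular at $u_\nu=\infty$, since the frame of $L^k$ vanishes there. Along $\Delta$ it has a simple pole with residue $\pm\rho(\gamma)$. The sign is negative, because the two iterated residues of $\Psi$ along $G_i\cap D^o_1$ are opposite. This proves the claim.

The bundle $K_{S\times_FS}(\Delta)$ has degree $-1$ on the fibres of the projection to $\nu\in S$. Hence $K_{S\times_FS}(\Delta)\otimes\sE_\nu$ has no cohomology, and $\mu=\bar\partial\lambda$. The form $\tau=-\Res_\Delta\lambda$ satisfies $\bar\partial\tau=\rho(\gamma)$, so it defines a lift $\theta$ of $1$. By Stokes,
$$\int_{G_i}\Res\Psi=\int_{G_i}\bar\partial R(\lambda)=-\oint_\sC R(\tau).$$
Now (\ref{sum}), (\ref{dolb}) and (\ref{res}) give $2N\int_X\gamma\alpha+I(\theta)=0$.
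\end{proof}

Propositions \ref{onX}, \ref{onS} and \ref{conics} prove (\ref{main}), and hence Theorem \ref{thmB}(1).

For (2), let $f\in H^0(X,L)$ define $Y$. As $Y$ is smooth, $df$ vanishes nowhere on $W$. Multiplication by $df$ gives exact sequences
$$0\to\Omega^{p}_X(\log Y)(k-1)\to\mathcal P^{p+1}_k\to\Omega^{p+1}_X(\log Y)(k)\to0 .$$
Take $1\le k\le m-1$, $p=m-1+k$ and $j=m-1-k$. By (1) and (\ref{euler}) we have $H^j(X,\mathcal P_k^{p+1})=0$. So
$$H^j\big(\Omega^{p+1}_X(\log Y)(k)\big)\to H^{j+1}\big(\Omega_X^{p}(\log Y)(k-1)\big)$$
is injective. Composing these maps, we obtain
$$\C=H^0\big(\Omega^n_X(\log Y)(m-1)\big)\hookrightarrow H^{m-1}\big(\Omega_X^m(\log Y)\big).$$
The last group is a graded piece of $H^n(X\setminus Y,\C)$ by \cite{De71}. This proves (2). \qed

\section{Proof of Theorem \ref{thmA}(1)}

Let $(X,Y)$ be as in Theorem \ref{thmA}. By \cite{LP25}, $X$ is Fano of index $m$, $L=\sO_X(Y)$ and $H^*(X,\Z)=\Z[x]/(x^{2m})$, so $d=1$. Moreover $X\setminus Y$ is acyclic, and $m$ is even. Since $(B_n)$ holds for $n\le7$, we have $m\ge6$.

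Theorem \ref{thmB}(2) gives $2N=\ell^2$. Put $\ell_i=\langle x^{m-1+i},x^{n-i}\rangle_1$ for $0\le i\le m$. Then $\ell_i=\ell_{m-i}$ and $\ell_0=\ell$. For degree reasons, $x*x^i=x^{i+1}$ for $i\le m-2$, and
$$x*x^{m-1+i}=x^{m+i}+\ell_iqx^i\quad(0\le i<m),\qquad x*x^n=\ell qx^m+2Nq^2 .$$
Let $J=\sum_{D\ge0}q^{D+x}J_D(x)$ be the $J$-function, with $q=t^m$, and let $\vartheta=q\,d/dq$. Eliminating the other components from the quantum differential system, we obtain
$$\big(\vartheta^{2m}-qP(\vartheta)-(2N-\ell^2)q^2\big)J=0,\qquad P(y)=\sum_{i=0}^m\ell_i\,y^i(y+1)^{m-i}.$$
The last term of the operator vanishes, so
\begin{equation}\label{J}
J_D(x)=\prod_{i=0}^{D-1}\frac{P(x+i)}{(x+i+1)^{2m}} .
\end{equation}
The quantum relation is $x^{2m}=aqx^m$, where $a=\sum\ell_i$.

\begin{lemma}\label{pos}
We have $a>0$, and $P(i)>0$ for all integers $i\ge0$.
\end{lemma}

\begin{proof}
We use the standard localization on graph spaces \cite{Gi96}. Lines cover $X$. Otherwise every rational curve through a general point would have anticanonical degree at least $n+1$, and $X\simeq\PP_n$ by \cite{CMS02}.

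Fix $D\geq 1$, a general point $o$ and a very ample $L^r$. Consider stable maps to $X\times\PP_1$ of degree $(D,1)$ with no vertical component over $\infty$ and with value $o$ there. They form a space of virtual dimension $mD$. It maps properly and $\C^*$-equivariantly to the affine space of vector-valued polynomials of degree $rD$ with a fixed leading coefficient. The weights on this affine space lie between $1$ and $rD$.

The horizontal component passes through $o$, so it is free. Hence the irreducible maps form a non-empty manifold of dimension $mD$. If the horizontal component has degree $D'<D$, the image of the stratum has dimension at most $mD'+(D-D')<mD$. So the virtual class pushes forward to a non-zero effective cycle.

By localization, the equivariant multiplicity of this cycle is $\langle\psi^{mD-2}\pt\rangle_D=J_D(0)$. Degenerating the cycle to a sum of coordinate subspaces, we get
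$$J_D(0)\ge(rD)^{-mD}.$$
By (\ref{J}), all $P(i)$ are positive, and $P$ cannot have degree less than $m$.
\end{proof}

At $q=1$, the eigenvalues of $c_1*=mx*$ are $0$ and the simple eigenvalues $ma^{1/m}\zeta$ with $\zeta^m=1$. By (\ref{J}), the regularized quantum period $\sum(mD)!\,J_D(0)\,t^{mD}$ has radius of convergence $(ma^{1/m})^{-1}$. So Properties $\sO$ and $\sO_A$ hold. \qed

\section{Proof of Theorem \ref{thmA}(2)}

Assume that (\ref{gamma}) holds for $X$. Write
$$\sum_{k\ge0}\chi(X,L^k)\,t^k=\frac{h(t)}{(1-t)^{2m}},$$
where $h\in\Z[t]$, $\deg h<2m$ and $h(0)=h(1)=1$. We first show that $X$ has the Chern character of a formal weighted complete intersection.

\begin{proposition}\label{cyclo}
The polynomial $h$ has degree $m$ and is a product of cyclotomic polynomials $\Phi_c$, where $c>1$ is not a prime power. Define integers $e_r$, almost all zero, by
$$\frac{h(t)}{(1-t)^{2m-1}}=\prod_{r\ge1}(1-t^r)^{-e_r}.$$
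Then $\ch T_X(-\log Y)=\sum_re_r\ch L^r$.
\end{proposition}

\begin{proof}
Write $P(y)=a\prod_{i=1}^m(y+\kappa_i)$. The $\kappa_i$ are algebraic numbers. They are permuted by $\kappa\mapsto1-\kappa$, since $\ell_i=\ell_{m-i}$. By Lemma \ref{pos}, none of them is an integer. Equation (\ref{J}) reads
$$J=\frac{a^{-x}\,\Gamma(1+x)^{2m}}{\prod\Gamma(\kappa_i+x)}\sum_{D\ge0}\varphi(D+x),\qquad\varphi(y)=(aq)^y\,\frac{\prod\Gamma(\kappa_i+y)}{\Gamma(1+y)^{2m}} .$$
The numbers $\varphi(D)$ have constant sign, and $\varphi(D+1)/\varphi(D)\sim aq/D^m$. So, as $q\to+\infty$, the sum is concentrated where $aq/D^m\to1$, with exponentially small tails. By Stirling, $\varphi(D+x)/\varphi(D)\sim(aq/D^m)^x$, uniformly for small complex $x$. Hence $\sum\varphi(D+x)/\sum\varphi(D)\to1$, and (\ref{gamma}) becomes
\begin{equation}\label{G}
\widehat\Gamma_X=a^{-x}\,\Gamma(1+x)^{2m}\prod_i\frac{\Gamma(\kappa_i)}{\Gamma(\kappa_i+x)}\pmod{x^{2m}}.
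\end{equation}

Multiply (\ref{G}) by its image under $x\mapsto-x$ and use the reflection formula. With $y=2\pi\sqrt{-1}\,x$ and $\zeta_i=e^{-2\pi\sqrt{-1}\kappa_i}$, this gives
$${\rm Td}_X(y)=\Big(\frac y{1-e^{-y}}\Big)^{2m}\prod_i\frac{1-\zeta_ie^{-y}}{1-\zeta_i}\pmod{y^{2m}}.$$
By Riemann--Roch, the same formula holds with $h(e^{-y})$ in place of the product. As $\deg h<2m$ and $h(0)=1$, we conclude that $h(t)=\prod(1-\zeta_it)$.

Thus both $\kappa_i$ and $\zeta_i$ are algebraic. By the Gelfond--Schneider theorem, $\kappa_i$ is rational. So $h$ is a product of polynomials $\Phi_c$, and $h(1)=1$ excludes prime powers $c$.

Let $\bar\kappa_i\in(0,1)$ be the fractional part of $\kappa_i$. Pairing $\kappa$ with $1-\kappa$, we see that $\prod\Gamma(\bar\kappa_i+x)/\Gamma(\kappa_i+x)$ is a constant times
$$\prod_\beta\frac{1-x/\beta}{1+x/\beta},$$
for a finite family of positive rational numbers $\beta$. Gauss' multiplication formula now turns (\ref{G}) into
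$$\widehat\Gamma_X=e^{Cx}\,\Gamma(1+x)\prod_r\Gamma(1+rx)^{e_r}\prod_\beta\frac{1-x/\beta}{1+x/\beta}$$
with a constant $C$. Take logarithms. The coefficient of $x^3$ shows that $\sum\beta^{-3}$ is a rational multiple of $\zeta(3)$. By Ap\'ery's theorem \cite{Ap79}, the family of the $\beta$ is empty.

The coefficients of $x^k$ then give
$$k!\,\ch_k(T_X)=\Big(1+\sum e_rr^k\Big)x^k\qquad(2\le k\le n).$$
Moreover $\sum e_r=n$ and $\sum re_r=m-1$. Since $\ch T_X(-\log Y)=\ch T_X+1-e^x$, the proposition follows.
\end{proof}

As $X\setminus Y$ is acyclic, \cite{De71} gives $\chi(\Omega^p_X(\log Y))=0$ for all $p>0$. So the next proposition is the desired contradiction.

\begin{proposition}
Let $b$ be the largest index with $\Phi_b\mid h$, and let $i=\lceil(m-1)/b\rceil$. Then $1\le i<n$ and
$$(-1)^i\chi\big(\Omega_X^{n-i}(\log Y)\big)>0 .$$
\end{proposition}

\begin{proof}
Write $\Phi_c=\prod_{u\mid c}(1-t^{c/u})^{\mu(u)}$, with $\mu$ the M\"obius function. This shows that $e_b<0$, that $e_r=0$ for $r>b$, and that $e_r>0$ implies $r\le b/2$. Also $b\ge6$.

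We have $\Omega_X^{n-i}(\log Y)=\Lambda^iT_X(-\log Y)\otimes L^{1-m}$. By Proposition \ref{cyclo}, the number in question is the coefficient of $y^i$ in
$$\chi\Big(L^{1-m}\otimes\prod_r(1-yL^r)^{e_r}\Big).$$
Put $e=ib-(m-1)$, so that $0\le e<b$. By Kodaira vanishing, $\chi(L^k)=0$ for $-m<k<0$. Hence our number is the coefficient of $y^it^e$ in
\begin{equation}\label{series}
\frac{h(t)}{(1-t)^{2m}}\prod_r(1-yt^{b-r})^{e_r}.
\end{equation}
Modulo $t^b$, the factors with $e_r>0$ multiply to $1-yM(t)$, where
$$M(t)=\sum_{e_r>0}e_r\,t^{b-r}.$$
The factors with $e_r<0$ have non-negative coefficients and include $(1-y)^{-1}$. The series $h(t)/(1-t)^m$ also has non-negative coefficients, being a product of terms $1+(2-2\cos\phi)\,t/(1-t)^2$. So, modulo $t^b$, the series (\ref{series}) equals
$$G(y,t)\cdot\Big(\frac1{(1-t)^m}+\frac y{1-y}\cdot\frac{1-M(t)}{(1-t)^m}\Big),$$
where $G$ has non-negative coefficients and $G(0,0)=1$. It suffices to show that $(1-M(t))/(1-t)^m$ has positive coefficients in degrees less than $b$.

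In these degrees, the ratio of a coefficient of $(1-t)^{-m}$ to the next one is at most
$$\varrho=\frac{b-1}{b+m-2}.$$
So it is enough to prove $M(\varrho)<1$.

A factor $\Phi_c$ of $h$ increases $e_r$ by one exactly when $r=c/u$ with $\mu(u)=-1$. There are at most $\deg\Phi_c$ such $u$, and all except possibly $u=2$ are at least $3$. Since $\deg\Phi_c\ge2$ and $\deg h=m$, we get
$$M(\varrho)\le(2m-1)\,\varrho^{b-1}+\frac m2\big(\varrho^{b/2}+\varrho^{2b/3}\big).$$
For $m\ge6$, both $\varrho^{b-1}$ and $\varrho^b$ decrease in $b\ge6$; differentiate and use $\log(1+z)\ge2z/(2+z)$. With $\eta=5/(m+4)$, it follows that
$$M(\varrho)\le(2m-1)\,\eta^5+\frac m2(\eta^3+\eta^4).$$
The right hand side decreases in $m\geq 6$, and for $m=6$ it equals $29/32$.
\end{proof}

This completes the proof of Theorem \ref{thmA}.

\end{document}
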